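\documentclass{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\aA}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\w}{\omega}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
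\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Minimal exceptional curves and the symplectomorphism group]
{Exceptional curves of minimal area and the symplectomorphism group of small rational 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Li, T.-J.~Li and W.~Wu computed the symplectic mapping class group of every rational surface with Euler number at most $8$, and the rank of $\pi_1\Symp(\CP^2\#5\ov{\CP^2},\w)$ for every $\w$. We derive both results from one exact sequence, obtained by blowing down an exceptional curve of minimal area. The sphere mapping class groups in the answer appear as fundamental groups of complements of lines in the del Pezzo surface of degree five. The only symplectomorphism groups assumed known are those of $\CP^2$ and $S^2\times S^2$.
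\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $(X,\w)$ be a symplectic rational surface with $\chi(X)\le 8$, so that $X$ is $S^2\times S^2$ or $\CP^2\#k\ov{\CP^2}$ with $k\le5$. The study of $\Symp(X,\w)$ goes back to Gromov \cite{Gr}, Abreu--McDuff \cite{AM} and Lalonde--Pinsonnault \cite{LP}. For the monotone form on the five-point blow-up, Seidel \cite{Sei} and Evans \cite{Ev} found that its group of components is governed by braids on the sphere. Arbitrary forms were treated by J.~Li, T.-J.~Li and W.~Wu, in \cite{LLW15} for $\chi(X)\le7$ and in \cite{LLW} for $\chi(X)=8$. Our purpose is to give a short proof of the two main theorems of \cite{LLW}.

Write $\Symp_h(X,\w)$ for the group of symplectomorphisms acting trivially on homology. There is an exact sequence
\begin{equation}\label{e:smc}
1\to\pi_0\Symp_h(X,\w)\to\pi_0\Symp(X,\w)\to\Gamma(X,\w)\to1,
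\end{equation}
where $\Gamma(X,\w)$ is the image of the action on $H_2(X;\ZZ)$. A \textbf{root} is an integral class $r$ with $r^2=-2$ and $c_1(r)=0$. The roots of zero area form the \textbf{Lagrangian system} $\Gamma_L(\w)$. They are the classes of Lagrangian spheres \cite{LW}. The Weyl group of this root system is denoted by $W(\Gamma_L(\w))$.

\begin{dfn}
The form $\w$ has \textbf{type $\DD_n$}, for $n=4,5$, if $\Gamma_L(\w)\cong\DD_n$. In all other cases $\Gamma_L(\w)$ is a (possibly empty) product of systems $\aA_i$, and $\w$ has \textbf{type $\aA$}.
\end{dfn}

Let $\Diff^+(S^2,n)$ be the group of orientation-preserving diffeomorphisms of $S^2$ fixing each of $n$ marked points.

\begin{thm}[Main Theorem 1 of \cite{LLW}]\label{t:main}
For every symplectic rational surface $(X,\w)$ with $\chi(X)\le8$, the outer terms of \eqref{e:smc} are $\Gamma(X,\w)=W(\Gamma_L(\w))$ and
\[
\pi_0\Symp_h(X,\w)\cong
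\begin{cases}
1&\text{if $\w$ has type $\aA$},\\
\pi_0\Diff^+(S^2,n)&\text{if $\w$ has type $\DD_n$, $n=4,5$}.
\end{cases}
\]
\end{thm}

\begin{thm}[Main Theorem 2 of \cite{LLW}]\label{t:main2}
For every symplectic form $\w$ on $X=\CP^2\#5\ov{\CP^2}$,
\[
\rank\pi_1\Symp_h(X,\w)=N_\w-5+\rank\pi_0\Symp_h(X,\w).
\]
Here $N_\w$ counts the homology classes of symplectic $(-2)$-spheres, and the rank of a group is that of its abelianization.
\end{thm}

The proof in \cite{LLW} quotes the monotone case and the cases $\chi(X)\le7$ from earlier papers. For type $\aA$ it uses the symplectomorphism group of $T^*\mathbb{R}P^2$, ball packings relative to $\mathbb{R}P^2$, ball-swappings and a stability theorem. For type $\DD_4$ it adds an infinite-dimensional slice theorem, a partial compactification of a moduli space of surfaces, and the Hopfian property of braid groups. The later and more general proof in \cite{LLWT} also treats type $\DD$ separately, through surjections in both directions and the Hopfian property. None of these ingredients is needed below, and one argument covers all types, including the monotone one.

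\subsection*{The strategy}
We may take $\w$ to be a K\"ahler form on a del Pezzo surface. Fix the following notation:
\begin{itemize}
\item $E\subset X$ is a $(-1)$-curve of minimal area, and $a$ is its area;
\item $Y$ is the surface obtained by contracting $E$, with a K\"ahler form $\ov\w$ in the induced class;
\item $D\subset Y$ is the union of the $(-1)$-curves of area exactly $a$, and $U=Y\setminus D$.
\end{itemize}
Blowing up a point of $D$ with weight $a$ would create a curve of zero area. We show that, up to codimension four in the space of almost complex structures, this is the only restriction on the point. Hence there is an analogue of Birman's point-pushing sequence \cite{Bir}:
\begin{equation}\label{e:intro}
\pi_1\Symp_h(Y,\ov\w)\xrightarrow{\ \partial\ }\pi_1(U)\to\pi_0\Symp_h(X,\w)\to\pi_0\Symp_h(Y,\ov\w)\to1.
\end{equation}

If $\chi(X)\le7$, then $Y$ is toric, and the torus action makes $\partial$ onto. So $\Symp_h(X,\w)$ is connected by induction. If $\chi(X)=8$, let $M_{0,n}$ be the moduli space of $n$ distinct ordered points on $\CP^1$. Then $U$ is simply connected in type $\aA$, is a $\CP^1$-bundle over $M_{0,4}$ in type $\DD_4$, and is $M_{0,5}$ in type $\DD_5$. In each case $\pi_1(U)$ has trivial center, so $\partial$ is trivial and $\pi_0\Symp_h(X,\w)\cong\pi_1(U)$. Continuing \eqref{e:intro} to the left gives Theorem \ref{t:main2}.

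\begin{rmk}
Comparing $X$ with a blow-down is an established method \cite{LP,McD08}, and the usefulness of minimal area was observed by Pinsonnault \cite{Pin}. The closest predecessors of \eqref{e:intro} are two results in which no $\pi_1(U)$ term appears. Anjos--Li--Li--Pinsonnault \cite{ALLP} show that the space of sufficiently small balls in $Y$ is weakly equivalent to $Y$. Li--Li--Wu \cite{LLWT} show that contracting a minimal exceptional curve preserves $\pi_0\Symp_h$ when that curve is not involved in a root system of type $\DD$ or $\mathbb E$, and they settle type $\aA$ in this way. Our use of homotopy quotients, and of structures that are standard near $E$, is close to that of Anjos--K\k{e}dra--Pinsonnault \cite{AKP1,AKP2}. The contribution here is to identify the fiber as $Y\setminus D$ and to read the mapping class group off that fiber. Other borrowed ideas are credited where they are used.
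\end{rmk}

\section{Lagrangian systems, holomorphic spheres, and inflation}

In this section we state the results that we quote, and then prove the inflation theorem needed in Section \ref{s:fib}. Throughout, $M$ is a del Pezzo surface with $c_1^2\ge4$, and $J_0$ is its complex structure. Thus $M$ is $\CP^1\times\CP^1$, or the blow-up $X_k$ of $\CP^2$ at $k\le5$ points with no three collinear. We identify $H_2$ with $H^2$. The group of homologically trivial diffeomorphisms is denoted by $\Diff_h(M)$.

\begin{thm}[\cite{LM,McD98,LiLiu}; see also \cite{Sal} and {\cite[\S1]{KK}}]\label{t:unique}
Every symplectic rational surface with $\chi\le8$ is symplectomorphic to some $M$ with a K\"ahler form. The group $\Diff_h(M)$ acts transitively on the symplectic forms in any given K\"ahler class.
\end{thm}

\begin{thm}[\cite{Gr,AM}]\label{t:base}
For $\CP^2$ and $S^2\times S^2$, with any symplectic form, $\Symp_h$ is connected. Its fundamental group has rank $1$ for a non-monotone $S^2\times S^2$, and rank $0$ otherwise.
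\end{thm}

By Theorem \ref{t:unique}, we assume from now on that $\w$ is K\"ahler.

\subsection{Reduced classes and the Lagrangian root system}
We refer to \cite[Chapter 8]{Dol} for del Pezzo surfaces. An integral class $A$ is \textbf{exceptional} if $A^2=-1$ and $c_1(A)=1$. Each exceptional class contains a unique $(-1)$-curve of $M$. A \textbf{standard basis} $H,E_1,\dots,E_k$ of $H_2(X_k)$ is one given by a holomorphic blow-down to $\CP^2$. In such a basis the exceptional classes are
\[
E_i,\qquad H-E_i-E_j,\qquad 2H-E_1-\dots-E_5,
\]
and the roots are, up to sign, the \textbf{positive roots}
\[
E_l-E_m\quad(l<m),\qquad H-E_l-E_m-E_n.
\]

Since $c_1^2\ge4$, the Hodge index theorem gives
\begin{equation}\label{e:hodge}
4A^2\le c_1(A)^2\ \text{ for all $A$},\qquad A^2<0\ \text{ if $c_1(A)=0$ and $A\ne0$}.
\end{equation}
Apply this to sums of two or three exceptional classes. It shows that two of them have intersection number at most $1$, and that no three of them have pairwise positive intersections. Applied to $A\pm r$, it gives $|A\cdot r|\le1$ for every exceptional class $A$ and root $r$.

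Write a class on $X_k$ as $\nu H-\sum a_iE_i$, and put $a_i=0$ for $i>k$. The class is \textbf{reduced} if
\[
a_1\ge a_2\ge\dots\ge0\qquad\text{and}\qquad\nu\ge a_1+a_2+a_3.
\]
A reduced class is non-negative on all positive roots. Every K\"ahler class is reduced in some standard basis. Indeed, choose a basis that minimizes $\nu$, and order the $a_i$. If $k\ge3$ and $\nu<a_1+a_2+a_3$, a quadratic transformation would lower $\nu$. If $k\le2$, then $\nu-a_1-a_2$ is the area of a curve.

When $[\w]$ is reduced and $k\ge3$, the simple roots of $\Gamma_L(\w)$ are those among
\[
l_1=H-E_1-E_2-E_3,\qquad l_i=E_{i-1}-E_i\quad(2\le i\le k)
\]
that have zero area. A trivalent vertex occurs only for $k=5$, where $l_4$ is joined to $l_1,l_3,l_5$. So $\w$ has type $\DD$ exactly when $M=X_5$ and
\begin{equation}\label{e:typeD}
\nu=a_1+a_2+a_3,\qquad a_2=a_3=a_4=a_5.
\end{equation}
The type is then $\DD_4$ if $a_1>a_2$, and $\DD_5$ if $a_1=a_2$.

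The homological part of Theorem \ref{t:main} is due to Li--Wu \cite{LW}. In our range it has a short proof.

\begin{lma}\label{l:weyl}
$\Gamma(M,\w)=W(\Gamma_L(\w))$.
\end{lma}

\begin{proof}
The isometries of $H_2(M;\ZZ)$ fixing $c_1$ form the finite group generated by reflections in roots. This is in \cite[\S8.2]{Dol} for $k\ge3$, and is clear by inspection otherwise. In a finite reflection group the stabilizer of a vector is generated by the reflections that fix it. Hence $\Gamma(M,\w)\subset W(\Gamma_L(\w))$.

Conversely, every root is represented by a smoothly embedded sphere, and the smooth Dehn twist in that sphere induces the reflection. If the reflection fixes $[\w]$, then by Theorem \ref{t:unique} the twist can be composed with an element of $\Diff_h(M)$ to give a symplectomorphism.
\end{proof}

\subsection{Negative curves and the space of tame almost complex structures}
For a topological group $G$ acting on a space $Z$, let $Z\hq G=EG\times_GZ$. Given a K\"ahler form $\w$, let $\mA(M)$ be the set of almost complex structures tamed by some symplectic form in the class $[\w]$. We give it the $C^\infty$ topology, and note that it is open even in the $C^0$ topology. The next lemma is an observation of Kronheimer and McDuff; see \cite{McD01}.

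\begin{lma}\label{l:BG}
$\mA(M)\hq\Diff_h(M)$ is weakly equivalent to $B\Symp_h(M,\w)$.
\end{lma}

\begin{proof}
Consider the pairs $(\w',J)$ in which $\w'$ is a symplectic form in $[\w]$ taming $J$. The projection to $J$ has convex fibers, and the projection to $\w'$ is a bundle with contractible fibers. Both are equivariant weak equivalences. By Theorem \ref{t:unique} and Moser's argument, the space of forms $\w'$ is $\Diff_h(M)/\Symp_h(M,\w)$.
\end{proof}

Call $J$ \textbf{tame} if it is tamed by a symplectic form in some K\"ahler class. By Theorem \ref{t:unique}, its first Chern class is then $c_1$. We use the following standard facts about a tame $J$; see \cite{McD90,HLS,MS,We}.

\begin{enumerate}
\item[(J1)] Distinct simple $J$-spheres meet in finitely many points. Each point contributes at least $1$ to the intersection number, and exactly $1$ only if it is transverse. A simple sphere $C$ satisfies $C^2=c_1(C)-2+2\delta$ for an integer $\delta\ge0$, which vanishes exactly when $C$ is embedded.
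\item[(J2)] An embedded $J$-sphere $C$ with $c_1(C)\ge1$ is Fredholm regular. So it persists under perturbation of $J$, and the embedded $J$-spheres in its class form a manifold of dimension $2c_1(C)-2$. If $c_1(C)\ge2$, the evaluation map from the universal curve over this manifold to $M$ is a submersion.
\item[(J3)] Let $A$ be the class of a smooth rational curve of $(M,J_0)$. Then any $c_1(A)-1$ points lie on a union of $J$-spheres whose class, counted with multiplicities, is $A$. (The corresponding Gromov--Witten invariant is $1$.)
\end{enumerate}

\begin{dfn}
A tame $J$ is \textbf{good} if it has no simple sphere with $c_1<0$ and at most one with $c_1=0$. By (J1) and \eqref{e:hodge}, a simple sphere with $c_1=0$ is embedded and its class is a root. We denote this root by $r_J$, and put $r_J=0$ if there is no such sphere.
\end{dfn}

Recall that a $3$-connected map is bijective on $\pi_i$ for $i\le2$ and onto on $\pi_3$. Spaces of objects prescribed \emph{near} a submanifold carry the direct limit topology, so that a compact family is prescribed on one fixed neighborhood.

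\begin{lma}\label{l:generic}
Let $\mO'\subset\mO$ be open sets of tame almost complex structures. If every good element of $\mO$ lies in $\mO'$, then the inclusion is $3$-connected. The same holds inside the space of structures that equal $J_0$ near a given $(-1)$-curve $E$.
\end{lma}

\begin{proof}
Take a family in $\mO$ parametrized by a disk of dimension $n\le3$, with boundary in $\mO'$. Apply the transversality theorem for simple curves \cite[Chapters 3 and 6]{MS}. After an arbitrarily small perturbation, the simple spheres of class $A$ in the family form a manifold of dimension $n+2c_1(A)-2$. Likewise, the pairs of distinct simple spheres with $c_1=0$ at a common parameter form a manifold of dimension $n-4$. So every member of the perturbed family is good, and lies in $\mO'$. By openness, the boundary stays in $\mO'$ during the perturbation.

In the relative case the family equals $J_0$ on a closed neighborhood of $E$ which is a blown-up ball. This neighborhood contains no closed curve except $E$, so perturbations supported outside it suffice.
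\end{proof}

\begin{lma}\label{l:sphere}
Let $J$ be good, and let $A$ be the class of a smooth rational curve of $(M,J_0)$. If $c_1(A)\le4$ and $A\cdot r_J\ge0$, then $A$ contains an embedded $J$-sphere.
\end{lma}

\begin{proof}
By (J2) and a dimension count, we can choose $c_1(A)-1$ points such that no embedded $J$-sphere $C$ contains more than $\max(c_1(C)-1,0)$ of them. By (J3) they lie on a union of distinct simple spheres $C_i$ with $A=\sum m_iC_i$. Every $c_1(C_i)$ is non-negative.

Suppose that $c_1(C_i)<c_1(A)$ for all $i$. Then $c_1(C_i)\le3$, so (J1) and \eqref{e:hodge} force each $C_i$ to be embedded. Also, the multiplicities of the components with $c_1>0$ add up to at least $2$. The number of chosen points on the union is therefore at most
\[
\sum_{c_1(C_i)>0}m_i\,(c_1(C_i)-1)\le c_1(A)-2,
\]
a contradiction.

So some component $C$ has $c_1(C)=c_1(A)$, and $A=C+R$, where $R$ is a non-negative multiple of $r_J$. By (J1),
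\[
A^2=c_1(A)-2\le C^2=A^2-2A\cdot R+R^2\le A^2+R^2.
\]
Thus $R=0$, and $C$ is embedded because equality holds.
\end{proof}

The following is the special case that we need of Pinsonnault's lemma \cite[Lemma 1.2]{Pin}.

\begin{cor}\label{c:min}
If $J\in\mA(M)$ is good, then every exceptional class $A$ of minimal area contains an embedded $J$-sphere.
\end{cor}

\begin{proof}
If $A\cdot r_J<0$, then $A\cdot r_J=-1$, and $A-r_J$ is an exceptional class of smaller area. So $A\cdot r_J\ge0$, and Lemma \ref{l:sphere} applies.
\end{proof}

\subsection{An inflation theorem}
The usual local construction of tame inflation is delicate for curves of positive square \cite{CPP}. We average over nearby curves instead. This idea comes from Gromov \cite{Gr}, and was developed by Taubes \cite{Tau} and Li--Zhang \cite{LZ}.

\begin{lma}\label{l:average}
Let $C$ be an embedded $J$-sphere with $c_1(C)\ge2$. Then the class of $C$ contains a smooth closed $2$-form $\eta$ with $\eta(v,Jv)\ge0$ for all tangent vectors $v$.
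\end{lma}

\begin{proof}
Let $\{C_t\}_{t\in P}$ be a coordinate ball around $C$ in the moduli space of (J2). Let $q$ and $\mathrm{ev}$ be the maps from the universal curve to $P$ and to $M$. Choose a compactly supported top form $\mu\ge0$ on $P$ with integral $1$. Since $\mathrm{ev}$ is a submersion, integration along its fibers gives a smooth closed $2$-form $\eta=\mathrm{ev}_*q^*\mu$. For every compact oriented surface $\Sigma\subset M$, possibly with boundary,
\[
\int_\Sigma\eta=\int_{\mathrm{ev}^{-1}(\Sigma)}q^*\mu=\int_P(\Sigma\cdot C_t)\,\mu .
\]
Here $\Sigma\cdot C_t$ is the signed count of intersections, which are transverse for almost all $t$. Taking $\Sigma$ closed gives $[\eta]=[C]$. If $\Sigma$ is a $J$-holomorphic disk, the right side is non-negative. Every vector is tangent to an arbitrarily small embedded $J$-holomorphic disk \cite{NW}, so $\eta(v,Jv)\ge0$.
\end{proof}

The next statement is a special case of the tame Nakai--Moishezon duality of Zhang \cite{Zh}. We prove it directly.

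\begin{prp}\label{p:inflate}
Let $J$ be a good structure on $X_k$, and let $w$ be a K\"ahler class. If $r_J=0$ or $w\cdot r_J>0$, then $J$ is tamed by a symplectic form in the class $w$.
\end{prp}

\begin{proof}
Let $\w_0$ tame $J$. For small $\epsilon>0$, the class $u=w-\epsilon[\w_0]$ satisfies the same hypotheses as $w$. Choose a standard basis in which $u=\nu H-\sum a_iE_i$ is reduced. In this basis $r_J$ is zero or a positive root. With $P_j=3H-E_1-\dots-E_j$, we have
\begin{align*}
u={}&(\nu-a_1-a_2-a_3)H+(a_1-a_2)(H-E_1)\\
&+(a_2-a_3)(2H-E_1-E_2)+\sum_{j=3}^k(a_j-a_{j+1})P_j.
\end{align*}
All the coefficients are non-negative. All the classes on the right are reduced, and so are non-negative on $r_J$.

If $k\ge3$, there is an index $i\le3$ with $(H-E_i)\cdot r_J=0$. For $r_J=E_l-E_m$ take $i\notin\{l,m\}$. For $r_J=H-E_l-E_m-E_n$ take $i\in\{l,m,n\}$, which is possible since $k\le5$. Both terms of
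\[
P_j=(H-E_i)+\Big(2H-\sum_{l\le j,\ l\ne i}E_l\Big)
\]
are then non-negative on $r_J$.

Thus $u=\sum t_\alpha A_\alpha$ with $t_\alpha\ge0$, where each $A_\alpha$ is the class of the proper transform of a line or a smooth conic, $2\le c_1(A_\alpha)\le4$, and $A_\alpha\cdot r_J\ge0$. Lemmas \ref{l:sphere} and \ref{l:average} give a form $\eta_\alpha$ in each class $A_\alpha$. The closed form $\epsilon\w_0+\sum t_\alpha\eta_\alpha$ has class $w$ and tames $J$. In particular it is symplectic.
\end{proof}

\section{The blow-down fibration}\label{s:fib}

\subsection{Basic setup}
Let $X=X_k$ with $1\le k\le5$, and let $\w$ be a K\"ahler form. Let $E$ be a $(-1)$-curve of minimal area $a$, and let $\pi:X\to Y$ contract $E$ to a point $p$. Then $Y$ is a del Pezzo surface and $H_2(Y)=E^\perp$. The class $[\w]+aE\in E^\perp$ is positive on every curve of $Y$, so it contains a K\"ahler form $\ov\w$. The spaces $\mA(X)$ and $\mA(Y)$ refer to $\w$ and $\ov\w$.

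Exceptional classes of $Y$ are exceptional in $X$, so they have area at least $a$. Let $\mC$ be the set of those of area exactly $a$. Let $D\subset Y$ be the union of the corresponding $(-1)$-curves, and let $U=Y\setminus D$. Define
\begin{align*}
\mA^*(X)&=\{J\in\mA(X):\text{the class $E$ contains an embedded $J$-sphere }E_J\},\\
\mA^*(Y)&=\{J\in\mA(Y):\text{each class in $\mC$ contains an embedded $J$-sphere}\}.
\end{align*}
These spheres are unique by (J1). By (J2) both sets are open, and the spheres depend smoothly on $J$. Corollary \ref{c:min} and Lemma \ref{l:generic} show that $\mA^*(M)\subset\mA(M)$ is $3$-connected for $M=X,Y$. By Lemma \ref{l:BG}, $\mA^*(M)\hq\Diff_h(M)$ is therefore connected, and
\begin{equation}\label{e:BG}
\pi_{i+1}\big(\mA^*(M)\hq\Diff_h(M)\big)\cong\pi_i\Symp_h(M)\qquad(i=0,1).
\end{equation}

For $J\in\mA^*(Y)$, let $D_J$ be the union of the $J$-spheres in the classes of $\mC$. Put
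\[
\mF=\{(J,y)\in\mA^*(Y)\times Y:\ y\notin D_J\}.
\]
By (J1) and the consequences of \eqref{e:hodge}, two components of $D_J$ are disjoint or meet transversely in one point, and there are no triple points. So the configurations $D_J$ move by ambient isotopy as $J$ varies. Hence $\mF\to\mA^*(Y)$ is a $\Diff_h(Y)$-equivariant bundle, whose fiber over $J_0$ is $U$. Taking homotopy quotients gives a fibration of connected spaces
\begin{equation}\label{e:fib}
U\longrightarrow\mE:=\mF\hq\Diff_h(Y)\longrightarrow\mB:=\mA^*(Y)\hq\Diff_h(Y).
\end{equation}

\begin{thm}\label{t:birman}
We have $\pi_{i+1}(\mE)\cong\pi_i\Symp_h(X,\w)$ for $i=0,1$. Consequently \eqref{e:fib} gives an exact sequence
\begin{equation}\label{e:birman}
\begin{split}
\pi_3(\mB)\to\pi_2(U)&\to\pi_1\Symp_h(X,\w)\to\pi_1\Symp_h(Y,\ov\w)\\
&\xrightarrow{\ \partial\ }\pi_1(U)\to\pi_0\Symp_h(X,\w)\to\pi_0\Symp_h(Y,\ov\w)\to1.
\end{split}
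\end{equation}
\end{thm}

To prove this, we describe both $\mE$ and $\mA^*(X)\hq\Diff_h(X)$ by structures that can be blown up and down.

\subsection{Structures that are standard near the exceptional curve}
Fix holomorphic coordinates on $Y$ centered at $p$. An almost complex structure on $Y$ or $X$ is \textbf{standard} if it equals $J_0$ near $p$ or near $E$, respectively. Blowing up gives a bijection $J\mapsto\wt J$ between the standard structures on $Y$ and those on $X$. Let $\mG\subset\Diff_h(Y)$ consist of the diffeomorphisms that agree near $p$ with an element of $\mathrm U(2)$. Blowing up also makes $\mG$ a subgroup of $\Diff_h(X)$. Consider the two $\mG$-invariant open sets of standard structures
\[
\mS_X=\{J:\wt J\in\mA(X)\},\qquad\mS_Y=\{J\in\mA^*(Y):p\notin D_J\}.
\]
The next lemma uses only differential topology; compare \cite[\S2]{LP}.

\begin{lma}\label{l:standard}
The natural maps $\mS_X\hq\mG\to\mA^*(X)\hq\Diff_h(X)$ and $\mS_Y\hq\mG\to\mE$ are weak equivalences.
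\end{lma}

\begin{proof}
We treat both cases together. Let $(M,Z,\mP)$ be $(X,E,\mA^*(X))$ or $(Y,\{p\},\mF)$.

\emph{Step 1: fixing the structure along $Z$.} Let $\mZ$ be the space of pairs $(Z',j)$, where $Z'\subset M$ is a submanifold diffeomorphic to $Z$, and $j$ is a complex structure on the bundle $TM|_{Z'}$ that preserves $TZ'$. Restricting $J$ to $E_J$, or to $y$, defines an equivariant map $\mP\to\mZ$.

The action of $\Diff_h(M)$ on $\mZ$ has open orbits and local sections. Indeed, a pair can be carried to any nearby pair, continuously in the latter, as follows. Match the submanifolds by isotopy extension, then match their complex structures by uniformization with parameters, and finally adjust the normal derivative in a tubular neighborhood.

Since $\mP\hq\Diff_h(M)$ is connected, $\mP$ maps into the single orbit of $(Z,J_0)$. Let $\mR\subset\mP$ be the fiber over $(Z,J_0)$, and let $\mH$ be the stabilizer of $(Z,J_0)$. Then $\mP=\Diff_h(M)\times_\mH\mR$, and so
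\[
\mP\hq\Diff_h(M)\simeq\mR\hq\mH.
\]
It remains to show that $\mG\subset\mH$ and $\mS_M\subset\mR$ are weak equivalences.

\emph{Step 2: the groups.} Let $L$ be the group of complex linear automorphisms of $TM|_Z$ that restrict on $TZ$ to the derivative of a biholomorphism of $Z$. We claim that $\mathrm U(2)\to L$ is a weak equivalence. If $Z=\{p\}$, then $L=\mathrm{GL}_2(\CC)$. If $Z=E$, with normal bundle $N$, then $L\to\mathrm{PGL}_2(\CC)$ has kernel
\[
C^\infty(E,\CC^*)\ltimes C^\infty\big(E,\mathrm{Hom}_\CC(N,TE)\big)\simeq\CC^*.
\]
The claim follows, because $\mathrm{PU}(2)\simeq\mathrm{PGL}_2(\CC)$ and the center of $\mathrm U(2)$ rotates $N$ with weight one.

Taking derivatives along $Z$ gives fibrations $\mG\to\mathrm U(2)$ and $\mH\to L$. Their fibers consist of the elements of $\Diff_h(M)$ that equal the identity near $Z$, and to first order along $Z$, respectively. These fibers are weakly equivalent by the parametrized uniqueness of tubular neighborhoods. Hence $\mG\simeq\mH$.

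\emph{Step 3: the structures.} Let $J_s$ be a compact family in $\mR$. Near $Z$ write $J_s=J_0\exp(\xi_s)$, where $\xi_s$ anticommutes with $J_0$ and vanishes along $Z$. Let $\varphi$ be a cutoff function equal to $1$ near $Z$. Replace $\xi_s$ by $(1-t\varphi)\xi_s$, for $0\le t\le1$.

If the support of $\varphi$ is thin enough, this deformation is $C^0$-small, so it stays in $\mA(M)$. When $M=Y$ it is also supported away from all the curves $D_{J_s}$. Thus it stays in $\mR$. It keeps standard structures standard, and it ends in $\mS_M$.
\end{proof}

\subsection{Blowing up and down}
We first record that tameness passes between $X$ and $Y$; compare \cite{MP}.

\begin{lma}\label{l:updown}
Let $J$ be a standard structure on $Y$.
\begin{enumerate}
\item If $J\in\mA(Y)$, then $\wt J$ is tame.
\item If $\wt J\in\mA(X)$, then $J\in\mA(Y)$.
\end{enumerate}
\end{lma}

\begin{proof}
(1) Let $\sigma$ be a form in $[\ov\w]$ taming $J$. Then $\pi^*\sigma(v,\wt Jv)\ge0$, and for $v\ne0$ equality holds only if $v\in TE$. Choose a closed form $\theta$ in the class $-E$ that is positive on $E$. By compactness of the unit tangent bundle, $\pi^*\sigma+\epsilon\theta$ tames $\wt J$ for small $\epsilon>0$. Its class $[\ov\w]-\epsilon E$ lies between the nef class $[\ov\w]$ and $[\w]$, so it is K\"ahler.

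(2) Let $\w'$ be a form in $[\w]$ taming $\wt J$. The push-forward $T=\pi_*\w'$ is a closed current with integrable coefficients, equal to $\w'$ away from $p$. Work in a coordinate ball about $p$ on which $J=J_0$. For each constant vector $v\ne0$, the function $T(v,J_0v)$ is positive away from $p$. So the mollifications $T_\epsilon$ of $T$ are smooth closed forms taming $J_0$ on a smaller ball.

On a compact spherical shell about $p$ we have $T_\epsilon\to T$ in $C^\infty$. The shell has $H^2=0$, so $T_\epsilon-T=d\beta_\epsilon$ there, with $\beta_\epsilon\to0$ in $C^\infty$. Let $\varphi$ equal $1$ near the inner boundary of the shell and $0$ near the outer one. Take $T_\epsilon$ inside the shell, $T+d(\varphi\beta_\epsilon)$ on it, and $T$ outside. For small $\epsilon$ this is a smooth closed form taming $J$. It equals $\w'$ outside a ball, so its class is $[\ov\w]$.
\end{proof}

\begin{prp}\label{p:compare}
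Let $J$ be standard, and suppose that $\wt J$ is good. Then $J\in\mS_X$ if and only if $J\in\mS_Y$.
\end{prp}

\begin{proof}
Let $J\in\mS_X$. Then $J\in\mA(Y)$ by Lemma \ref{l:updown}. Each class in $\mC$ has minimal area in $X$, so it contains an embedded $\wt J$-sphere by Corollary \ref{c:min}. This sphere has intersection number $0$ with $E$, and is therefore disjoint from $E$. It descends to an embedded $J$-sphere that misses $p$. Hence $J\in\mS_Y$.

Conversely, let $J\in\mS_Y$. By Proposition \ref{p:inflate}, it suffices to show that $[\w]\cdot r>0$ if $\wt J$ has a $(-2)$-sphere $R$ of class $r$. We know that $r\cdot E$ is $0$ or $1$.

If $r\cdot E=0$, then $R$ descends to a $J$-sphere in $Y$, and $[\w]\cdot r=[\ov\w]\cdot r>0$.

If $r\cdot E=1$, then $\pi(R)$ is an embedded $J$-sphere through $p$, in the exceptional class $r+E$. Since $p\notin D_J$, this class is not in $\mC$. Its area therefore exceeds $a$, and
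\[
[\w]\cdot r=[\ov\w]\cdot(r+E)-a>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:birman}]
By Lemma \ref{l:updown}(1), we may regard $\mS_X$ and $\mS_Y$ as open sets of tame standard structures on $X$. By Proposition \ref{p:compare} and Lemma \ref{l:generic}, both inclusions
\[
\mS_X\supset\mS_X\cap\mS_Y\subset\mS_Y
\]
are $3$-connected. They remain so after taking homotopy quotients by $\mG$. Now apply Lemma \ref{l:standard} and \eqref{e:BG}.
\end{proof}

\section{Connectedness of \texorpdfstring{$\Symp_h$}{Symp} for type \texorpdfstring{$\aA$}{A} forms}

We keep the notation of Section \ref{s:fib}.

\subsection{At most four blow-ups}

\begin{lma}\label{l:toric}
If $k\le4$, then $\partial$ is onto.
\end{lma}

\begin{proof}
The del Pezzo surface $Y$ has degree at least $6$, so it is toric. The torus $\mathbb T=(\CC^*)^2$ preserves every $(-1)$-curve. Hence its open orbit is a Zariski open subset of $U$, and the orbit map $\pi_1(\mathbb T)\to\pi_1(U)$ is onto.

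This orbit map is the connecting map of the fibration $U\to U\hq\mathbb T\to B\mathbb T$. Since $\mathbb T\subset\Diff_h(Y)$ fixes $J_0$, that fibration maps to \eqref{e:fib}, by the identity on fibers. So the orbit map factors through $\partial$.
\end{proof}

\begin{cor}\label{c:small}
If $\chi(M)\le7$, then $\Symp_h(M,\w)$ is connected for every $\w$.
\end{cor}

\begin{proof}
For $1\le k\le4$, Lemma \ref{l:toric} and \eqref{e:birman} give $\pi_0\Symp_h(X,\w)\cong\pi_0\Symp_h(Y,\ov\w)$. Induct on $\chi$, starting from Theorem \ref{t:base}.
\end{proof}

\subsection{Five blow-ups}
Let $X=X_5$, and choose a standard basis in which $[\w]$ is reduced. The list of exceptional classes shows that $E_5$ has minimal area. So we take $E=E_5$, $a=a_5$ and $Y=X_4$. The ten $(-1)$-curves of $Y$ are $E_i$ and $L_{ij}=H-E_i-E_j$, with indices at most $4$. By Corollary \ref{c:small} and \eqref{e:birman},
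\begin{equation}\label{e:coker}
\pi_0\Symp_h(X,\w)\cong\pi_1(U)/\operatorname{im}\partial.
\end{equation}

\begin{prp}\label{p:typeA}
If $\w$ has type $\aA$, then the components of $D$ are pairwise disjoint. Hence $U$ is simply connected and $\Symp_h(X,\w)$ is connected.
\end{prp}

\begin{proof}
The curves $E_i$ are pairwise disjoint, so we may suppose that $D$ contains some $L_{ij}$. Then
\[
\nu=a_i+a_j+a_5\le a_1+a_2+a_3\le\nu,
\]
which forces $\nu=a_1+a_2+a_3$ and $a_3=a_4=a_5$. Since \eqref{e:typeD} fails, $a_2>a_3$. It follows that $D=L_{12}\cup E_3\cup E_4$, which is again a disjoint union.

Contracting $D$ identifies $U$ with the complement of finitely many points in a smooth rational surface. So $\pi_1(U)=1$, and \eqref{e:coker} applies.
\end{proof}

\section{Braiding for type \texorpdfstring{$\DD$}{D} forms and Main Theorem 1}\label{s:D}

Recall that $\pi_1(M_{0,n})\cong\pi_0\Diff^+(S^2,n)$; see \cite{Bir}. Explicitly,
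\[
M_{0,4}=\CC\setminus\{0,1\},\qquad M_{0,5}=\{(x,y)\in M_{0,4}\times M_{0,4}:x\ne y\}.
\]
The second space is a bundle over the first, whose fiber is a sphere with four punctures. So both spaces are aspherical. The group $\pi_1(M_{0,4})$ is free of rank $2$, and $\pi_1(M_{0,5})$ is an extension of it by a free group of rank $3$. In particular both groups have trivial center.

\begin{prp}\label{p:typeD}
If $\w$ has type $\DD_n$, then $\partial$ is trivial and
\[
\pi_0\Symp_h(X,\w)\cong\pi_1(U)\cong\pi_1(M_{0,n}).
\]
\end{prp}

\begin{proof}
By \eqref{e:typeD}, the six curves $E_i$ and $L_{1i}$, for $i=2,3,4$, have area $a$. The other four $(-1)$-curves of $Y$ have area $a_1$.

In type $\DD_4$ we have $a_1>a$. Then $D$ is the union of the three singular fibers $E_i\cup L_{1i}$ of the map $Y\to\CP^1$ defined by the pencil $|H-E_1|$. So $U$ is a $\CP^1$-bundle over $M_{0,4}$.

In type $\DD_5$ all ten curves lie in $D$. So $U$ is the complement in $\CP^2$ of the six lines joining four general points. Place these points at $[1:0:0]$, $[0:1:0]$, $[0:0:1]$ and $[1:1:1]$. In the affine coordinates $[x:y:1]$ we find $U=M_{0,5}$.

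In both cases $\pi_1(U)\cong\pi_1(M_{0,n})$ has trivial center. In any fibration, the connecting map from $\pi_2$ of the base has central image in $\pi_1$ of the fiber. So $\partial$ is trivial, and \eqref{e:coker} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The homological action is given by Lemma \ref{l:weyl}. The group $\pi_0\Symp_h$ is given by Corollary \ref{c:small} when $\chi(X)\le7$, where every form has type $\aA$. It is given by Propositions \ref{p:typeA} and \ref{p:typeD} when $\chi(X)=8$.
\end{proof}

\section{On the fundamental group of \texorpdfstring{$\Symp_h$}{Symp}}

We return to $X=X_k$ with $1\le k\le5$. Let $d$ be the number of components of $D$, and write $\rho(M)=\rank\pi_1\Symp_h(M)$.

\begin{lma}\label{l:pi2}
The map $\pi_2(U)\to\pi_2(Y)=H_2(Y)$ is injective, and $\pi_2(U)$ has rank $b_2(Y)-d+b_1(U)$.
\end{lma}

\begin{proof}
Suppose that $k\le4$. The toric surface $Y$ is the quotient of an open set $V\subset\CC^{\chi(Y)}$ by a free action of $(\CC^*)^{b_2(Y)}$. The complement of $V$ has complex codimension at least $2$, and the invariant curves correspond to the coordinate hyperplanes \cite{Cox}. So the preimage of $U$ in $V$ has $\pi_1=\ZZ^d$ and $\pi_2=0$. Both claims follow from the resulting exact sequence
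\[
0\to\pi_2(U)\to\pi_1\big((\CC^*)^{b_2(Y)}\big)=\pi_2(Y)\to\ZZ^d\to\pi_1(U)\to0.
\]

Now let $k=5$. In type $\aA$, the group $\pi_2(U)$ is the orthogonal complement of $d$ disjoint $(-1)$-curves, and $b_1(U)=0$. In type $\DD_4$, it is infinite cyclic, generated by the fiber $H-E_1$, and $(d,b_1(U))=(6,2)$. In type $\DD_5$, it vanishes, and $(d,b_1(U))=(10,5)$.
\end{proof}

\begin{lma}\label{l:rank}
$\rho(X)=\rho(Y)+b_2(Y)-d+\rank\pi_0\Symp_h(X,\w)$.
\end{lma}

\begin{proof}
We first show that $\pi_3(\mB)\to\pi_2(U)$ vanishes, by a standard argument about evaluation maps (compare \cite{Got}). The fibration \eqref{e:fib} is a subbundle of a $Y$-bundle over $\mB$. So the composite $\pi_3(\mB)\to\pi_2(U)\to H_2(Y)$ factors through the evaluation map $\pi_2\Diff_h(Y)\to H_2(Y)$.

Let $f:S^2\times Y\to Y$ be a family in $\Diff_h(Y)$, and put $S=f_*[S^2\times\mathrm{pt}]$. Let $s$ generate $H^2(S^2)$. For $x\in H^2(Y;\QQ)$ we have $f^*x=x+(x\cdot S)s$, and hence
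\[
0=f^*(x^3)=3(x\cdot S)\,s\,x^2.
\]
Thus $x\cdot S=0$ whenever $x^2\ne0$, so $S=0$. The vanishing now follows from the injectivity in Lemma \ref{l:pi2}.

Therefore \eqref{e:birman} gives $\rho(X)=\rank\pi_2(U)+\rank\ker\partial$. If $k\le4$, then $\partial$ is onto, so its kernel has rank $\rho(Y)-b_1(U)$, and $\pi_0\Symp_h(X,\w)=1$. If $k=5$, then $\partial$ is trivial, and $\pi_0\Symp_h(X,\w)$ has rank $b_1(U)$. In both cases Lemma \ref{l:pi2} gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main2}]
Let $N(M)$ be the number of roots of positive area, and let $e(M)$ be the number of exceptional classes. The roots of $X$ are the roots of $Y$ together with the classes $\pm(A-E)$, for $A$ exceptional in $Y$. The area of $A-E$ vanishes exactly when $A\in\mC$. Hence $N(X)=N(Y)+e(Y)-d$. Subtracting this from Lemma \ref{l:rank} eliminates $d$:
\[
\rho(X)-N(X)=\rho(Y)-N(Y)+b_2(Y)-e(Y)+\rank\pi_0\Symp_h(X,\w).
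\]
By Theorem \ref{t:base}, $\rho=N$ for $\CP^2$ and for $S^2\times S^2$. The recursion and Corollary \ref{c:small} then give the last row of the following table, in agreement with \cite{LL}.
\[
\begin{array}{c|cccccc}
Y&\CP^2&S^2\times S^2&X_1&X_2&X_3&X_4\\\hline
b_2(Y)&1&2&2&3&4&5\\
e(Y)&0&0&1&3&6&10\\
\rho(Y)-N(Y)&0&0&1&2&2&0
\end{array}
\]
One more step gives $\rho(X_5)=N(X_5)-5+\rank\pi_0\Symp_h(X_5,\w)$.

It remains to recall why $N(X_5)=N_\w$. By adjunction, the class of a symplectic $(-2)$-sphere is a root of positive area. Conversely, let $r$ be such a root. Blow up five points of $\CP^2$ with exactly one collinear triple. The cone of curves of this surface is generated by $(-1)$-curves and a single $(-2)$-curve. The Weyl group is transitive on roots and is realized by diffeomorphisms. So we may identify this surface smoothly with $X_5$, preserving $c_1$, in such a way that the $(-2)$-curve has class $r$. Then $[\w]$ is a K\"ahler class on it, and Theorem \ref{t:unique} carries the curve to an $\w$-symplectic sphere of class $r$.
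\end{proof}

\end{document}
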